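# The Complexity of Equilibrium with Internal Transfers

Claude

*Autonomous unpublished manuscript*

## Abstract

Budget-balanced transfers have been proposed as a way around the PPAD-hardness of Nash equilibrium (NE) that needs neither a mediator nor correlation. Liu, Farina and Ozdaglar showed that this works in polymatrix games for *Self-Enforcing Transfer Equilibrium* (SETE), which is stable in the agent normal form of a game augmented with payments. We show that neither restriction can be removed. Computing a genuine NE of the augmented game is PPAD-hard with two players. In bounded-degree graphical games with two actions, computing an $\epsilon$-approximate SETE is PPAD-complete for every $\epsilon\in(0,1/2)$, which is tight. In general $N$-player games, learning an approximate SETE takes $2^{\Omega(N/\log N)}$ bits of communication.

We then let repeated play enforce the transfers. For two players with discount factor $\gamma$, we find a sharp threshold: an $O((1-\gamma)^2)$-NE can be computed in polynomial time, while a $(1-\gamma)^{2+\kappa}$-NE is PPAD-hard under randomized reductions for every $\kappa>0$. The lower bound also holds without transfers. It therefore extends the "myth of the folk theorem" from three players to two.

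## 1 Introduction

Nash equilibrium asks for no trusted party and lets players randomize independently, but it is PPAD-hard to compute even with two players [DGP09, CDT09]. Correlated equilibrium is tractable, at the price of both features. Liu, Farina and Ozdaglar [LFO26] proposed to keep the features and let the players pay one another. They ask for a notion that is mediator-free, independent, budget-balanced and efficiently computable.

Their candidate is SETE. Each player is paid enough to follow a prescribed strategy, and no player pays a group more than the harm that group could do to her. In polymatrix games, every stationary point of social welfare supports a SETE, so gradient ascent finds an $\epsilon$-approximate SETE in time polynomial in the game size and $1/\epsilon$.

This result has two restrictions. Interactions must be pairwise, and a player may not combine withdrawing her payments with changing her strategy. The second restriction matters in the simplest games.

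**Example 1.** In Matching Pennies with payoffs in $\{0,1\}$, let both players choose Heads, and let the winner pay the loser $1$ for not switching. This is a SETE. The winner nets $0$, although she could secure $1/2$ by withdrawing the payment and randomizing.

Liu et al. show that the social optimum need not survive such double deviations, and they restore it with a mediator. This leaves the computational question open:

> Without a mediator, do internal transfers make it easy to find *some* equilibrium with independent play?

We answer this question for both restrictions, and also for the classical model in which transfers are enforced by repetition. Table 1 summarizes the results.

| Solution concept | Games | Complexity |
|---|---|---|
| $\epsilon$-approximate SETE | polymatrix | polynomial in $1/\epsilon$ [LFO26] |
| $\epsilon$-NE of the augmented game | two players | PPAD-hard (Theorem 1) |
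| $\epsilon$-NE of the repeated game with transfers | two players | threshold at $\epsilon=(1-\gamma)^2$ (Theorems 2, 3) |
| $\epsilon$-approximate SETE | graphical, two actions | threshold at $\epsilon=1/2$ (Theorem 4) |
| $\epsilon$-approximate SETE | general, two actions | $2^{\Omega(N/\log N)}$ bits (Theorem 5) |

*Table 1. The complexity of equilibria with internal transfers and no mediator.*

### 1.1 Contributions

**Hardness of the Augmented Game.** Finding an NE of the two-stage game with payments is PPAD-hard for two players, at inverse-polynomial accuracy. This holds for every mechanism in which payments can be withdrawn and depend on the recipient's play, even with random offers and non-credible threats.

**A Sharp Threshold for Repeated Games.** With transfers, we compute an $O((1-\gamma)^2)$-NE of any two-player discounted repeated game. No larger exponent is achievable unless PPAD has randomized polynomial-time algorithms. For each fixed $\gamma$, inverse-polynomial accuracy is PPAD-hard. Both lower bounds apply to ordinary repeated games without transfers.

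These two-player lower bounds come from one construction (Lemma 1). It embeds any bimatrix game into a game in which the surplus of *every* product profile is only a tiny fraction of what the players could earn by deviating.

**Hardness of SETE beyond Polymatrix Games.** In two-action graphical games, it is PPAD-hard to improve by any constant on the guarantee of uniform play with no payments. The welfare guarantee fails too: in a public-goods game, every SETE attains a vanishing fraction of the optimum (Proposition 1).

**Impossibility of Decentralized Learning.** In general games, any uncoupled dynamic that reaches an approximate SETE must exchange $2^{\Omega(N/\log N)}$ bits. This bound is unconditional.

## 2 Related Work

**Pre-play Transfers.** The closest work is [LFO26], whose two-stage framework comes from Jackson and Wilkie [JW05]. Goranko and Turrini [GT12] study offers contingent on the recipient's action, which Theorem 1 covers. The models of [JW05, GOC25] allow payments contingent on the joint action, which it does not cover. Exact equilibria of network coordination games, and hence exact stationary points of polymatrix welfare, are CLS-complete [APY26]. That result limits the method of [LFO26], but gives no lower bound for SETE itself.

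**Repeated Games.** Littman and Stone [LS05] compute an NE of a two-player repeated game with average payoffs in polynomial time. Borgs et al. [BCI+10] prove PPAD-hardness for three players, by adding a player who profits from the regret of the other two. As in their reduction, we keep equilibrium payoffs at the minimax values. We do so with two players, using a scaled form of the complementarity conditions for bimatrix games [LH64]. We know of no earlier hardness result for finding an arbitrary NE of a two-player discounted repeated game. Our algorithm borrows a case distinction from [LS05] and the stationary contracts of [Lev03, GK12]. The new step is the trimming in Lemma 3.

**Many-Player Lower Bounds.** Theorems 4 and 5 extend the lower bounds for NE in [DFHM24] and [BR17] to the much larger set of SETE. Representing a number by a population of two-action players follows Babichenko [Bab16]. Here the population also ensures that almost nobody is willing to pay.

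## 3 Preliminaries

**Games.** Let $z^+=\max(z,0)$. Strategy profiles $\pi$ are product distributions. We write $U_i(\pi)$ for the expected utility of player $i$, and set
$$SW(\pi)=\sum_iU_i(\pi),\qquad V_i(\pi)=\max_{a_i}U_i(a_i,\pi_{-i}),\qquad r_i(\pi)=V_i(\pi)-U_i(\pi).$$
An $\epsilon$-NE is a profile from which no player gains more than $\epsilon$ by deviating. Utilities lie in $[0,1]$ in all theorem statements.

**SETE.** Following [LFO26], a profile $\pi$ with payments $p_{i\to j}\ge0$ is an *$\epsilon$-approximate SETE* if, for every player $i$ and every set $J$ of other players,
$$r_i(\pi)\le\sum_{j\ne i}p_{j\to i}+\epsilon,\tag{Stability}$$
$$\sum_{j\in J}p_{i\to j}\le U_i(\pi)-\min_{a_J}U_i(a_J,\pi_{-J}).\tag{Compatibility}$$
A SETE is the case $\epsilon=0$.

**Known Lower Bounds.** We use three results.

**Fact 1** [CDT09]. Given $A,B\in[0,1]^{n\times n}$, finding a $1/n$-NE of the bimatrix game $(A,B)$ is PPAD-hard.

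**Fact 2** [DFHM24]. The following problem, Pure-Circuit, is PPAD-hard. The input is a set of nodes, each the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ that satisfy all gates.

- NOR has two inputs and one output. The output must be $1$ if both inputs are $0$, and $0$ if some input is $1$.
- PURIFY has one input and two outputs. Some output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

By copying values through trees of PURIFY gates, we may assume that each node is an input of at most one gate.

**Fact 3** [BR17, Theorem 2.2]. There is a constant $\epsilon_0>0$ with the following property. Suppose that the utility functions of an $n$-player two-action game are divided between two parties. Any bounded-error randomized protocol that finds a profile in which a $1-\epsilon_0$ fraction of the players have regret at most $\epsilon_0$ uses at least $2^{\epsilon_0n}$ bits.

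## 4 Games Whose Surplus Cannot Pay for Incentives

Fix $A,B\in[0,1]^{n\times n}$ and $\theta\in(0,1/4]$. The game $G_\theta$ adds two actions for each player, as shown in Table 2. Its payoffs lie in $[-3,2]$. Rescaling them to $[0,1]$ divides all approximation errors by $5$.

| | $b\in[n]$ | $S$ | $O$ |
|---|---|---|---|
| $a\in[n]$ | $(A_{ab}-3,\ B_{ab}+1)$ | $(1/8,\ (\theta-1)/8)$ | $(0,0)$ |
| $+$ | $(\theta-1,\ 1)$ | $(\theta,\ \theta/8)$ | $(\theta,0)$ |
| $-$ | $(1-\theta,\ -1)$ | $(-\theta,\ \theta/8)$ | $(-\theta,0)$ |

*Table 2. The game $G_\theta$. Player 1 chooses the row.*

For a profile $\pi=(x,y)$, define
$$m=\sum_{a\in[n]}x_a,\qquad\lambda=x_+-x_-,\qquad k=\sum_{b\in[n]}y_b,\qquad s=y_S/8.$$
Let $\hat x,\hat y$ be $x,y$ conditioned on $[n]$, taken to be uniform if the conditioning event has probability zero. Let $\rho_1,\rho_2$ be the regrets of $(\hat x,\hat y)$ in the game $(A,B)$, and put $\rho=\rho_1+\rho_2\le2$.

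The expected payoffs of the pure actions are
$$\begin{aligned}
&U_1(a,y)=s-3k+k(A\hat y)_a, &&U_1(\pm,y)=\pm(\theta-k),\\
&U_2(x,b)=\lambda+m+m(B^\top\hat x)_b, &&U_2(x,S)=(\theta-m)/8,\qquad U_2(x,O)=0.
\end{aligned}\tag{1}$$
Each player has a *safe strategy*, with expected payoff $0$ against everything. Player 1 mixes $+$ and $-$ evenly, and player 2 plays $O$. Hence $V_1,V_2\ge0$. Also $V_1\le1$ and $V_2\le2$. Write $V=V_1+V_2$.

The added actions push both $m$ and $k$ toward $\theta$. The embedded game is then played with probability about $\theta^2$, which limits the surplus. A deviator can move all of her probability, so her gain has the larger order $\theta$. The next lemma makes this comparison for every profile.

**Lemma 1.** *Let $\Phi(\pi)=\frac{\theta^2}{4}\rho+\frac\theta8(m-4\theta)^+$. Every profile of $G_\theta$ satisfies*
$$SW+\Phi\le60\,\theta\,V,\tag{2}$$
$$SW+\Phi\le300\,\theta\,(r_1+V_2).\tag{3}$$

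*Proof.* By (1),
$$SW=\theta(\lambda+s)-mk\big(2-\hat x^\top(A+B)\hat y\big)\le\theta(\lambda+s).\tag{4}$$
Comparing each $V_i$ with the payoffs in (1) gives
$$|\theta-k|\le V_1,\qquad s\le V_1+3k\le4V_1+3\theta,\qquad\lambda+m\le V_2,\qquad\theta-m\le8V_2.\tag{5}$$
Together, (4) and (5) yield
$$SW\le\theta(4V+3\theta-m).\tag{6}$$
The actions in $[n]$ contribute $m\max_{a\in[n]}U_1(a,y)-mk\rho_1$ to $U_1$, and similarly for $U_2$. Therefore
$$U_1\le(m+|\lambda|)V_1-mk\rho_1,\qquad U_2\le(k+8s)V_2-mk\rho_2.\tag{7}$$

**Proof of (2).** If $m\ge4\theta$, then (6) gives $SW\le4\theta V-\theta^2-\theta(m-4\theta)\le4\theta V-\Phi$.

Assume now that $m<4\theta$, so that $\Phi=\theta^2\rho/4\le\theta^2/2$. If $V\ge\theta/16$, then (6) gives $SW+\Phi\le4\theta V+\frac72\theta^2\le60\theta V$.

Finally, let $V<\theta/16$. By (5), we have $m\ge\theta/2$, $k\in[\theta/2,2\theta]$, $s\le4\theta$ and $\lambda\le0$. If $\lambda\le-5\theta$, then (4) gives $SW\le-\theta^2\le-\Phi$. Otherwise $m+|\lambda|\le9\theta$ and $k+8s\le34\theta$, so (7) gives $SW\le34\theta V-\theta^2\rho/4$.

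**Proof of (3).** We always have $\Phi\le\theta/8$. If $\lambda\le-1/4$, then (4) and $s\le1/8$ give $SW+\Phi\le0$.

For $\lambda>-1/4$, it suffices by (2) to show that $V\le5D$, where $D=r_1+V_2$. If $D\ge1/4$, then $V\le1+V_2\le5D$. If $D<1/4$, then $m+\lambda\le1/4$ by (5), so $m+|\lambda|\le3/4$. Now (7) gives $V_1=r_1+U_1\le r_1+\frac34V_1$, and hence $V\le4D$. ∎

## 5 Nash Equilibria of the Augmented Game

We work with a family of mechanisms that includes the one in [LFO26].

**Definition 1 (Augmented Game).** A *schedule* is a bounded nonnegative function of the opponent's mixed strategy. Each of two players has a menu of schedules that contains the zero schedule. In Stage 1, the players simultaneously announce schedules $t_1,t_2$. In Stage 2, having seen both, they simultaneously choose mixed strategies $\sigma_1,\sigma_2$. Player $i$, with opponent $j$, receives
$$U_i(\sigma_1,\sigma_2)+t_j(\sigma_i)-t_i(\sigma_j).$$
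Players may randomize, with finite support, in both stages.

The mechanism of [LFO26] with prescribed profile $\pi$ has the schedules $p\cdot\mathbf 1[\sigma_j=\pi_j]$ for $p\ge0$. Payments contingent on the recipient's realized action correspond to linear schedules.

Each pair of announcements made with positive probability determines an *on-path profile*, which consists of the players' mean Stage 2 strategies. When the announcements are deterministic and both players comply, this is just the prescribed profile.

**Theorem 1.** *There is a constant $c>0$ for which the following problem is PPAD-hard. Given a two-player game with $n$ actions per player, list the on-path profiles of some $cn^{-3}$-NE of its augmented game. This holds however the menus are chosen.*

The algorithm need not output the payments or the threats. Conversely, any NE of the original game, played after all announcements and with zero payments, solves the problem. Thus it is exactly as hard as computing an NE without transfers.

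*Proof.* Given $(A,B)$, let $\theta=1/(30000n)$ and $\epsilon=\theta^3$. Consider an $\epsilon$-NE of the augmented game of $G_\theta$. Expectations below are over the equilibrium announcements, and $(x,y)$ is the resulting on-path profile.

Let $p$ and $q$ be the expected payments made by players 1 and 2. Their equilibrium payoffs are $w_1=\mathbb EU_1+q-p$ and $w_2=\mathbb EU_2+p-q$. We use three kinds of deviation.

**Keeping the announcement.** A player may keep her announcement and best respond in the underlying game. Her outgoing payment is unchanged, and her incoming payment remains nonnegative. Hence
$$\mathbb Er_1\le q+\epsilon,\qquad\mathbb EV_2\le w_2+q+\epsilon.\tag{8}$$

**Withdrawing and playing safe.** A player may announce zero and use her safe strategy. Hence $w_i+\epsilon\ge0$. Put
$$W=(w_1+\epsilon)+(w_2+\epsilon)=\mathbb E\,SW+2\epsilon\ge0.$$

**Withdrawing and facing the threat.** Suppose that player 1 announces zero. Let $y'$ be player 2's mean strategy after the announcements $(0,t_2)$, and let $k'$ be its mass on $[n]$. Player 1 observes $t_2$ and can choose the better of $+$ and $-$. Therefore
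$$\mathbb E|\theta-k'|\le w_1+\epsilon.$$
Alternatively, she can privately sample her equilibrium announcement and play Stage 2 as though she had made it. She then pays nothing and still receives $q$ in expectation. By (1),
$$U_1(x,y')\ge-3mk'-|\lambda||\theta-k'|\ge-3\theta m-3|\theta-k'|.$$
So $w_1+\epsilon\ge q-3\theta\,\mathbb Em-3\,\mathbb E|\theta-k'|$. Combining the two deviations,
$$q\le4(w_1+\epsilon)+3\theta\,\mathbb Em.\tag{9}$$

Let $Z=\mathbb E(m-4\theta)^+$, so that $\mathbb Em\le Z+4\theta$. From (8) and (9),
$$\mathbb E[r_1+V_2]\le8W+\epsilon+6\theta Z+24\theta^2.$$
Taking expectations in (3) now gives
$$W-2\epsilon+\frac{\theta^2}4\mathbb E\rho+\frac\theta8Z\le2400\theta W+300\theta\epsilon+1800\theta^2Z+7200\theta^3.$$
Since $\theta\le1/14400$, the terms in $W$ and $Z$ on the left dominate those on the right. Hence $\frac{\theta^2}4\mathbb E\rho\le3\epsilon+7200\theta^3$, and so $\mathbb E\rho\le28812\,\theta\le1/n$.

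Some on-path profile therefore yields a $1/n$-NE $(\hat x,\hat y)$ of $(A,B)$. Fact 1 completes the proof. ∎

## 6 Transfers Enforced by Repetition

We now drop commitment and let future play enforce the payments.

**Definition 2 (Repeated Game with Transfers).** Fix a two-player game, a discount factor $\gamma\in(0,1)$ and a finite cap $K\ge0$. In each period $t=0,1,\dots$, the players simultaneously choose actions. They then simultaneously pay each other amounts in $[0,K]$. All moves are observed. With $\tau=1-\gamma$, the utility and net payment of period $t$ have weight $\omega_t=\tau\gamma^t$.

The case $K=0$ is the ordinary discounted repeated game. To *compute* an equilibrium means to output procedures that, given a history, return the mixed actions and sample the payments in polynomial time.

### 6.1 Hardness

**Theorem 2.** *The following hold for every cap $K\ge0$.*

1. *Fix $\kappa>0$. Unless every problem in PPAD can be solved in randomized polynomial time, no algorithm computes a $(1-\gamma)^{2+\kappa}$-NE in time polynomial in the input size and $1/(1-\gamma)$.*
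2. *Fix $\gamma\in(0,1)$. Given a game with $n$ actions per player, computing the first-period profile of an $n^{-2}$-NE is PPAD-hard.*

*Proof.* For $\epsilon\in(0,1/2]$, let $T=\lceil\ln(1/\epsilon)/\tau\rceil$ and $\theta=1/(120T)$. Consider an $\epsilon$-NE of the repeated game with stage game $G_\theta$. Let $\pi^t$ be the profile prescribed in period $t$. It is a product distribution that depends on the random history. We claim that
$$\sum_t\omega_t\,\mathbb E\rho(\pi^t)\le5\cdot10^5\,\epsilon T^2.\tag{10}$$

Put $e_t=\omega_t\mathbb EV(\pi^t)\ge0$ and $\Delta=\sum_te_t$. Player $i$ may follow the equilibrium before period $t$, best respond in period $t$, and play safe afterwards, making no payments from period $t$ on. Her expected payoff from period $t$ on is then at least $\omega_t\mathbb EV_i(\pi^t)$.

Add the two players' equilibrium conditions for these deviations. Transfers cancel, and (2) gives
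$$e_t\le\sum_{t'\ge t}\omega_{t'}\mathbb E\,SW(\pi^{t'})+2\epsilon\le60\theta\Delta+2\epsilon.\tag{11}$$
Moreover, $\sum_{t\ge T}e_t\le3\gamma^T\le3\epsilon$. Summing (11) over $t<T$ gives $\Delta\le\Delta/2+2\epsilon T+3\epsilon$, so $\Delta\le10\epsilon T$.

At $t=0$, the first inequality in (11) shows that $\sum_t\omega_t\mathbb E\,SW(\pi^t)\ge-2\epsilon$. Applying (2) once more,
$$\frac{\theta^2}4\sum_t\omega_t\mathbb E\rho(\pi^t)\le60\theta\Delta+2\epsilon\le7\epsilon.$$
This proves (10).

For part 1, take $\tau=1/\lceil n^{2/\kappa}\rceil$ and $\epsilon=5\tau^{2+\kappa}$, where the factor $5$ accounts for rescaling. The right side of (10) is $O(n^{-2}\log^2n)$, which is at most $1/(4n)$ for large $n$. The first $T$ periods have total weight at least $1/2$, so
$$\mathbb E\min_{t<T}\rho(\pi^t)\le\frac1{2n}.$$
By Markov's inequality, simulating $T=\mathrm{poly}(n)$ periods reveals a $1/n$-NE of $(A,B)$ with probability at least $1/2$.

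For part 2, take $\epsilon=5n^{-2}$. Then (10) gives $\rho(\pi^0)=O(n^{-2}\log^2n)\le1/n$ for large $n$. Both parts now follow from Fact 1. ∎

### 6.2 Efficient Computation

The exponent $2$ in Theorem 2 is optimal.

**Theorem 3.** *If $K\ge5$, a $1500(1-\gamma)^2$-NE of any two-player repeated game with transfers can be computed in time polynomial in the bit size of the game and of $\gamma$.*

*Proof.* If $\tau>1/16$, the allowed error exceeds $1$, and any profile without payments will do. So let $\tau\le1/16$.

Subtract from each player's utility her minimax value, computed by linear programming. This does not change the equilibria. Let $W^*\ge0$ be the largest welfare of a pure profile after this shift. For a profile $\pi$, define
$$\ell_i=\min_{a\in\operatorname{supp}\pi_i}U_i(a,\pi_{-i}),\qquad R_i=V_i-\ell_i,\qquad R=R_1+R_2.$$

We use two lemmas, whose proofs are in Appendix A. The first turns a profile into an approximate equilibrium. The second finds a profile whose surplus nearly covers the cost of its incentives.

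**Lemma 2.** *Given $\pi$, let $P=2R+|U_1(\pi)-U_2(\pi)|/2$. One can construct in polynomial time a $\big(\tau P-\gamma\,SW(\pi)/2\big)^+$-NE whose payments are at most $P\le5$.*

**Lemma 3.** *For any $\xi\in(0,1/2]$, one can compute in polynomial time a profile with $U_i\ge\xi R_i-2\xi(W^*+3\xi)$ for $i=1,2$.*

If $W^*\ge20\tau$, apply Lemma 2 to a pure profile of maximum welfare. Since $5\tau\le\gamma W^*/2$, the result is an exact NE.

Otherwise, apply Lemma 3 with $\xi=8\tau$, and put $\delta=2\xi(W^*+3\xi)\le704\tau^2$. Then $SW\ge8\tau R-2\delta$. Both utilities are at least $-\delta$, so $|U_1-U_2|\le SW+2\delta$. Therefore
$$\tau P-\frac\gamma2SW\le2\tau R+\tau\delta-\frac{1-2\tau}2SW\le2\delta,$$
where the last step uses $(1-2\tau)/2\in[1/4,1/2]$. Lemma 2 gives a $1408\tau^2$-NE. ∎

## 7 SETE beyond Polymatrix Games

We return to one-shot games and to the weaker notion of SETE.

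**Theorem 4.** *For every $\epsilon\in(0,1/2)$ there is a constant $d$ such that computing an $\epsilon$-approximate SETE is PPAD-complete in graphical games of degree at most $d$, with two actions per player and payoffs in $\{0,1\}$.*

The range is tight, since uniform play without payments is a $1/2$-approximate SETE of every two-action game.

The reduction uses the two extremes of (Compatibility). A player pays almost nothing unless some single opponent is likely to affect her, and she never pays more than $1$ in total. We arrange that only a small fraction of the players can be affected by a single opponent.

### 7.1 Threshold Games

Given $F:[0,1]^n\to[0,1]^n$ and an integer $M$, the game $\Gamma(F,M)$ has players $(v,c)\in[n]\times[M]$, each with actions $\{0,1\}$. Let $X_v(a)=\frac1M\sum_ca_{v,c}$ be the average action in group $v$, and set
$$U_{v,c}(a)=\mathbf 1\Big[a_{v,c}=\mathbf 1[F_v(X(a))\ge c/M]\Big].$$

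For a profile $\pi$, write $x=\mathbb E_\pi X$. Call the game *$(\alpha,\beta)$-concentrated* if
$$\Pr_{a\sim\pi'}\big[|F_v(X(a))-F_v(x)|>\alpha\big]\le\beta$$
for every $v$, every $\pi$, and every $\pi'$ that differs from $\pi$ in at most one player's strategy.

**Lemma 4.** *Suppose that $\Gamma(F,M)$ is $(\alpha,\beta)$-concentrated and that each utility depends on at most $d$ other players. In an $\epsilon$-approximate SETE, let $\mathrm{out}_v$ and $\mathrm{in}_v$ be the total amounts paid and received by group $v$, divided by $M$. Then*
$$\mathrm{out}_v\le2\alpha+\frac1M+2\beta d,\qquad|x_v-F_v(x)|\le\epsilon+\mathrm{in}_v+2\alpha+\frac2M+2\beta.$$

*Proof.* Fix $v$. Let $b_c=\mathbf 1[F_v(x)\ge c/M]$ and $e_c=\Pr[a_{v,c}\ne b_c]$. Call $(v,c)$ *sensitive* if $|F_v(x)-c/M|\le\alpha$. The group has at most $2\alpha M+1$ sensitive players. By (Compatibility), applied to the set of all other players, each of them pays at most $1$ in total.

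Let $i=(v,c)$ be any other player in the group. Under $\pi$, and after any unilateral deviation, her utility equals $\mathbf 1[a_i=b_c]$ except with probability $\beta$. Her expected utility thus lies within $\beta$ of $1-e_c$, both under $\pi$ and after a deviation by any $j\ne i$. Taking $J=\{j\}$ gives $p_{i\to j}\le2\beta$. It also gives $p_{i\to j}=0$ when $U_i$ does not depend on $j$. This proves the first bound.

By switching to $b_c$, player $i$ obtains at least $1-\beta$. So $r_i\ge e_c-2\beta$, and (Stability) gives $e_c\le\epsilon+2\beta+\sum_jp_{j\to i}$. Using $e_c\le1$ for sensitive players,
$$\Big|x_v-\frac1M\sum_cb_c\Big|\le\frac1M\sum_ce_c\le\epsilon+2\beta+\mathrm{in}_v+2\alpha+\frac1M.$$
Finally, $\frac1M\sum_cb_c=\lfloor MF_v(x)\rfloor/M$ is within $1/M$ of $F_v(x)$. ∎

### 7.2 PPAD-Completeness

*Proof of Theorem 4.* An $\epsilon$-NE with zero payments is an $\epsilon$-approximate SETE. Membership in PPAD therefore follows from that of approximate NE in graphical games [DGP09].

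For hardness, take a Pure-Circuit instance on the nodes $[n]$. Let $\eta=(1/2-\epsilon)/2$. Let $f$ equal $0$ on $[0,\frac12-\eta]$, equal $1$ on $[\frac12+\eta,1]$, and be linear in between. Following the continuous gates of [DFHM24], define $F$ as follows.

- For a NOR gate with inputs $u,v$ and output $w$, let $F_w(z)=1-\max(f(z_u),f(z_v))$.
- For a PURIFY gate with input $u$ and outputs $v,w$, let $F_v(z)=\min(1,2f(z_u))$ and $F_w(z)=(2f(z_u)-1)^+$.

Each $F_v$ depends on at most two coordinates and is $(1/\eta)$-Lipschitz in the maximum norm. A unilateral deviation moves the mean of $X$ by at most $1/M$. By Hoeffding's inequality, $\Gamma(F,M)$ is $(\alpha,\beta)$-concentrated with
$$\alpha=2M^{-1/3}/\eta,\qquad\beta=4\exp(-2M^{1/3}).$$

Each utility depends on at most $2M$ other players. Each group affects at most two other groups, so $\mathrm{in}_v\le2\max_u\mathrm{out}_u$. All error terms in Lemma 4 other than $\epsilon$ tend to zero as $M$ grows. Hence, for a constant $M$ that depends only on $\epsilon$, every $\epsilon$-approximate SETE satisfies
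$$|x_v-F_v(x)|\le\epsilon+\eta=\tfrac12-\eta\qquad\text{for all }v.$$
In particular, $f(x_v)=F_v(x)$ whenever $F_v(x)\in\{0,1\}$.

Assign to node $v$ the value $f(x_v)$ if this lies in $\{0,1\}$, and $\bot$ otherwise. Whenever a gate prescribes a Boolean output, the corresponding coordinate of $F(x)$ equals that value. For each PURIFY gate, at least one of its two coordinates of $F(x)$ is Boolean. So all gates are satisfied. The game has degree at most $4M$ and payoff tables of constant size, and Fact 2 completes the proof. ∎

**Remark.** The same proof works, with a larger $M$, if the right side of (Compatibility) is multiplied by any constant.

### 7.3 Loss of Social Welfare

In polymatrix games, the social optimum always supports a SETE [LFO26]. Spreading thresholds destroys this guarantee as well.

**Proposition 1.** *There are $N$-player two-action games with optimal welfare at least $N/2$ in which every SETE has welfare $O(N^{5/6})$.*

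The proof is in Appendix B.

## 8 Learning in General Games

Suppose that each player knows only her own utility function, and must end up knowing only her own mixed strategy.

**Theorem 5.** *There is a constant $\epsilon>0$ such that every bounded-error randomized protocol that reaches the strategy profile of an $\epsilon$-approximate SETE, in $N$-player two-action games with payoffs in $\{0,1\}$, exchanges $2^{\Omega(N/\log N)}$ bits.*

Consequently, any uncoupled dynamic whose actions, payments and messages use $\mathrm{poly}(N)$ bits per round needs $2^{\Omega(N/\log N)}$ rounds. The bound is nearly tight, since $N2^N$ bits describe the whole game.

*Proof.* Take an $n$-player two-action game, and identify its profiles with points $z\in[0,1]^n$. Define
$$g_v(z)=U_v(1,z_{-v})-U_v(0,z_{-v}),\qquad h_v(z)=z_v+g_v(z),$$
and let $F_v$ be $h_v$ truncated to $[0,1]$. If $g_v\ge0$, then $r_v(z)=(1-z_v)g_v\le\min(1-z_v,g_v)=F_v(z)-z_v$. The other sign is symmetric, so
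$$r_v(z)\le|F_v(z)-z_v|.\tag{12}$$

Although $h_v$ depends on all coordinates, it concentrates at a rate independent of $n$.

**Lemma 5.** *If $h:[0,1]^n\to[-1,2]$ is multilinear, then under every profile and for every $\zeta>0$, we have $\Pr[|h(X)-h(x)|>\zeta]\le2\exp(-2M\zeta^2/9)$.*

The proof is in Appendix B.

Set $\epsilon=\alpha=\epsilon_0^2/12$ and $M=\lceil36\alpha^{-2}\ln n\rceil$. A unilateral deviation changes $h_v(x)$ by at most $3/M\le\alpha/2$. By Lemma 5 with $\zeta=\alpha/2$, the game $\Gamma(F,M)$ is $(\alpha,2/n^2)$-concentrated. It has $N=nM$ players.

Budget balance gives $\sum_v\mathrm{in}_v=\sum_v\mathrm{out}_v$. By (12) and Lemma 4 with $d=N$, every $\epsilon$-approximate SETE satisfies
$$\frac1n\sum_vr_v(x)\le\epsilon+4\alpha+o(1).$$
Rounding $x$ to multiples of $n^{-2}$ changes each regret by $O(1/n)$. For large $n$, the average regret is then at most $\epsilon_0^2$. So at most an $\epsilon_0$ fraction of the original players have regret above $\epsilon_0$.

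The utilities of group $v$ are determined by $U_v$ alone. The two parties in Fact 3 can therefore simulate a protocol for $\Gamma(F,M)$, and then exchange the rounded $x$ using $O(n\log n)$ further bits. Since $n=\Theta(N/\log N)$, the theorem follows. ∎

## 9 Conclusion

Internal transfers make equilibrium tractable when interactions are pairwise and stability is required only in the agent normal form. We showed that dropping either condition restores PPAD-hardness. When repetition enforces the transfers, two players can efficiently reach an error of order $(1-\gamma)^2$, and this exponent is optimal.

Our results leave open the complexity of exact SETE in polymatrix games, of SETE with a constant number $N\ge3$ of players, and of two-player NE with payments contingent on the joint action. We also do not know whether the exponent $2$ can be attained in repeated games without transfers.

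## A Omitted Proofs in Section 6

Throughout this appendix, both minimax values are $0$, and each utility ranges over an interval of length $1$ that contains $0$.

**Proof of Lemma 2.** Define the fee $\phi_i(a)=(U_i(a,\pi_{-i})-\ell_i)^+\in[0,R_i]$. After this fee, every action of player $i$ earns at most $\ell_i$ against $\pi_{-i}$, with equality on the support of $\pi_i$.

Suppose that both players follow $\pi$ and pay their fees to each other. Player 1's expected net payoff then differs from $SW(\pi)/2$ by at most $|U_1-U_2|/2+R$. Choose constants $c_1,c_2\ge0$, each at most this amount, so that additional payments $c_i$ make both net payoffs equal to $SW(\pi)/2$. Then $\phi_i+c_i\le P$. Also $P\le5$, because $R\le2$ and $|U_1-U_2|\le2$.

The strategies are as follows. While all past payments have been as prescribed, player $i$ draws $a_i\sim\pi_i$ and pays $\phi_i(a_i)+c_i$. After any other payment, she stops paying and plays a minimax strategy against her opponent forever.

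Consider any deviation by player $i$, and let $t^*\le\infty$ be the first period in which her payment is not the prescribed one. The event $t\le t^*$ is determined before period $t$. Conditional on any history in this event, her expected period-$t$ payoff, computed with the prescribed payment, is at most $SW(\pi)/2$. In period $t^*$ she saves at most $P$. Afterwards her expected payoff is at most $0$ per period. Her total payoff is therefore at most
$$\frac{SW(\pi)}2\,\mathbb E\big[1-\gamma^{t^*+1}\big]+\tau P\,\mathbb E\big[\gamma^{t^*}\big]\le\frac{SW(\pi)}2+\Big(\tau P-\frac\gamma2SW(\pi)\Big)^+.\qquad∎$$

**Proof of Lemma 3.** Compute maximin strategies $x^*,y^*$, so that $U_1(x^*,\cdot)\ge0$ and $U_2(\cdot,y^*)\ge0$. For every action $a$,
$$U_1(a,y^*)\le SW(a,y^*)\le W^*.$$

Sort player 1's actions by $U_1(a,y^*)$, and remove the lowest mass $\xi$ from $x^*$, splitting one action if necessary. This writes $x^*=(1-\xi)x+\xi x'$. For some number $z$, we have $U_1(a,y^*)\ge z$ on the support of $x$ and $U_1(a,y^*)\le z$ on the support of $x'$. Trim $y^*=(1-\xi)y+\xi y'$ in the same way, according to $U_2(x^*,b)$. We output $(x,y)$.

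Since $y^*-y=\xi(y'-y)$, we have $|U_1(a,y)-U_1(a,y^*)|\le\xi$ for every $a$. Hence $R_1\le W^*-z+2\xi$ and $U_1(x',y)\le z+\xi$. It follows that
$$(1-\xi)U_1(x,y)=U_1(x^*,y)-\xi U_1(x',y)\ge-\xi(z+\xi)\ge\xi R_1-\xi(W^*+3\xi).$$
Dividing by $1-\xi\in[1/2,1]$ proves the claim for player 1. Player 2 is symmetric. ∎

## B Omitted Proofs in Sections 7 and 8

**Proof of Proposition 1.** Each player $c\in[N]$ chooses whether to contribute, $a_c\in\{0,1\}$. With $X=\frac1N\sum_ca_c$ and $\delta=N^{-1/6}$, let
$$U_c(a)=\tfrac12\big(\delta(1-a_c)+\mathbf 1[X\ge c/N]\big).$$
A profile with $x=\mathbb EX$ has welfare $\frac N2(\delta(1-x)+x)$. This equals $N/2$ when everyone contributes.

Fix a SETE, and let $\alpha=2N^{-1/3}$ and $\beta=2\exp(-2N^{1/3})$. At most $2\alpha N+1$ players satisfy $|x-c/N|\le\alpha$, and each of them pays at most $1$ in total.

For any other player $c$, Hoeffding's inequality shows that a unilateral deviation changes $\Pr[X\ge c/N]$ by at most $\beta$. She therefore pays at most $N\beta$, and her regret is at least $(\delta\pi_c(1)-\beta)/2$.

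Total payments are thus $O(N^{2/3})$. Summing (Stability) over the second group of players, and counting the first group separately, gives $Nx=O(N^{2/3}/\delta)$. The welfare is then $O(N^{5/6})$. ∎

**Proof of Lemma 5.** We use Hoeffding's averaging argument for U-statistics [Hoe63]. Index each group by $\mathbb Z_M$. For $\sigma\in\mathbb Z_M^n$, let
$$Y_\sigma=\frac1M\sum_{c\in\mathbb Z_M}h(a_{1,c+\sigma_1},\dots,a_{n,c+\sigma_n}).$$
The $M$ summands involve disjoint sets of players, so they are independent. Each lies in an interval of length $3$.

By multilinearity, $h(X)$ is the average of $Y_\sigma$ over all $\sigma$, and $\mathbb Eh(X)=h(x)$. For every real $t$, Jensen's inequality and Hoeffding's lemma give
$$\mathbb E\,e^{t(h(X)-h(x))}\le\frac1{M^n}\sum_\sigma\mathbb E\,e^{t(Y_\sigma-\mathbb EY_\sigma)}\le e^{9t^2/(8M)}.$$
Markov's inequality with $t=\pm4M\zeta/9$ completes the proof. ∎
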